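\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Folded sensitivity analysis: exact tests and optimal sample sizes\\ with any number of matched controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many matched sets are needed to distinguish a treatment effect from a hidden bias of size $\Gamma$, and we give an exact test that needs no more. The test folds the ordered responses in each set at their $\Gamma/(1+\Gamma)$ quantile. Whatever the number of controls, this turns the sensitivity analysis into a sign test with fair coins. Folding keeps at least half of the Hellinger information available to any valid test, provided higher responses are more likely to belong to the treated unit. That condition covers additive effects with any log-concave errors and arbitrary matched-set effects. We obtain a closed form for the optimal sample size, with constants that do not depend on $\Gamma$, the number of controls or the response distributions. The formula shows that the usual diminishing returns to controls can fail in a sensitivity analysis: with Gaussian errors and large $\Gamma$, a set with $J$ controls carries the folded information of $J$ pairs. A single test with no tuning parameters attains the optimal sample size up to two logarithmic factors for common monotone likelihood ratio alternatives, and for exponential families with arbitrary set-specific baselines.
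\end{abstract}

\section{Introduction}

Matching compares a treated individual with controls who have similar observed covariates. It cannot ensure that they had the same chance of being treated. The model of \citet{ros87} allows those chances to differ by a factor $\Gamma$, and a sensitivity analysis asks whether the hypothesis of no effect can still be rejected.

For pairs the analysis is simple, because one pattern of hidden bias is least favorable and the resulting null distribution is that of a weighted sign test. With several controls this is true only for special statistics \citep{ros88}, and one usually relies on the large-sample approximation of \citet{gas00}. \citet{fog25} recovered part of the simplicity of pairs by tilting the statistic according to $\Gamma$. The tilted analysis has a closed-form limiting bound and a closed-form design sensitivity. It remains asymptotic, and it improves on the conventional analysis for some error distributions but not for others.

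These comparisons leave open what an investigator would most like to know. How much data does the best valid test need at a given $\Gamma$? Does a simple exact test come close? What is an additional control worth? Design sensitivity \citep{ros04} and Bahadur efficiency \citep{ros24} hold $\Gamma$, the effect and the set size fixed while the number of sets grows. They do not give the sample size required at a fixed level and power.

This paper answers the three questions with bounds that hold at every sample size. In \S\ref{sec:fold} we reduce each matched set to a comparison between one high and one low response. The reduction depends only on ranks and on $\Gamma$, and it yields exact $p$-values from fair coin flips (Theorem~\ref{thm:exact}). Our main result, Theorem~\ref{thm:main}, shows that a weighted sign test on these comparisons needs at most a constant multiple of the sample size of the best valid test of any kind. In \S\ref{sec:controls} we express that sample size in closed form and find how it depends on the number of controls. In \S\ref{sec:adapt} we choose the weights from the data. Proofs are in the appendix.

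Several ideas come from earlier work. \citet{fog23,fog25} let the statistic depend on $\Gamma$ so that the worst case is explicit. \citet{ros25} conditions on the treated response being extreme within its set, and \citet{gui26} mask the treated unit's rank in order to select subgroups with multiple controls. The map used for our fold is an asymmetric tent of the kind used to mask $p$-values in multiple testing \citep{lei18,dua20,cha21}. Clipping a likelihood ratio is due to \citet{hub65}, and the link between sample size and Hellinger distance is classical \citep{lec86}. The scan in \S\ref{sec:adapt} follows the paired test of \citet{how21}, and its logarithmic cost parallels that of thresholding a likelihood ratio \citep{pen24}. The contribution here is that one fold, with slope $\Gamma$, is nearly sufficient for all monotone alternatives and all set sizes at once, together with the sample size theory that follows.

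\section{Background and review}

\subsection{Sensitivity analysis after matching}

We use the notation of \citet{fog25}. Set $i$, for $i=1,\dots,I$, has one treated unit and $n_i-1\geq1$ controls. Unit $ij$ has treatment indicator $Z_{ij}$ and observed response $Y_{ij}$. Under the sharp null hypothesis $H_F$ of no effect, the array $\mathbf Y$ of responses is fixed. Let $\varrho_{ij}=\pr(Z_{ij}=1\mid\cF,\cZ)$, where $\cF$ holds the potential outcomes and covariates and $\cZ$ is the event that each set has one treated unit. The sensitivity model says that assignments are independent across sets and that
\begin{equation}\label{eq:model}
\varrho_{ij}\leq\Gamma\varrho_{ik}\qquad\text{for all }i,j,k.
\end{equation}
Equivalently, $\varrho_{ij}\propto\Gamma^{u_{ij}}$ for unobserved $u_{ij}\in[0,1]$. A test, possibly randomized, is \emph{valid} at level $\alpha$ if it rejects with probability at most $\alpha$ for every fixed $\mathbf Y$ and all such assignment probabilities. Sets with one control and several treated units are handled by exchanging the two labels and negating the responses.

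\subsection{Alternatives}

Power is computed under an alternative in which the pairs $(\mathbf Y_i,\mathbf Z_i)$ are independent across sets. Write
\[
p_{ij}=\pr(Z_{ij}=1\mid\mathbf Y_i).
\]
The alternative is \emph{monotone} if $Y_{ij}\leq Y_{ik}$ implies $p_{ij}\leq p_{ik}$. We have two examples in mind. In both there is no hidden bias, so the treated unit is chosen uniformly.

In the \emph{two-distribution model}, the treated response has law $P_i$ and the control responses have law $Q_i$, all independently, with likelihood ratio $h_i=dP_i/dQ_i$. Then $p_{ij}\propto h_i(Y_{ij})$, and the alternative is monotone when $h_i$ is nondecreasing. In the \emph{additive model},
\begin{equation}\label{eq:add}
Y_{ij}=b_i+\tau Z_{ij}+\epsilon_{ij},\qquad\tau\geq0,
\end{equation}
the errors are independent with density $f$ and the set effects $b_i$ are arbitrary. This is the model under which \citet{fog25} compares the tilted and conventional analyses.

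\section{Folded sensitivity analysis}\label{sec:fold}

\subsection{The fold}

Rank the units of set $i$ by increasing response, breaking ties by index. For $0<u<1$ let $j_i(u)$ be the unit with rank $\lceil n_iu\rceil$. Let $R_i$ be the rank of the treated unit, and put $U_i=(R_i-V_i)/n_i$, where the $V_i$ are independent uniform variables on $(0,1)$. Define the \emph{sign} $S_i$ and the \emph{depth} $D_i$ by
\begin{equation}\label{eq:fold}
(S_i,D_i)=\begin{cases}(+1,\;1-U_i)&U_i>\Gamma/(1+\Gamma),\\(-1,\;U_i/\Gamma)&U_i\leq\Gamma/(1+\Gamma).\end{cases}
\end{equation}
The depth lies between $0$ and $t^*=1/(1+\Gamma)$. It identifies an \emph{upper unit} $j_i(1-D_i)$ and a \emph{lower unit} $j_i(\Gamma D_i)$, with responses $Y_i^+\geq Y_i^-$. The upper unit is treated if $S_i=1$, and the lower unit is treated if $S_i=-1$. We call the pair \emph{trivial} if the two units coincide.

For example, take $n_i=4$ and $\Gamma=2$. A treated unit of rank 4 gives $S_i=1$ and is paired with rank 1 or rank 2 at random. A treated unit of rank 1 or 2 gives $S_i=-1$ and is paired with rank 4. Rank 3 gives a trivial pair. In general the fold sets each stretch of high ranks against a stretch of low ranks that is $\Gamma$ times as long, which exactly offsets the largest permitted bias.

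\begin{theorem}\label{thm:exact}
Assume $H_F$ and \eqref{eq:model}. Let $T(\mathbf s)=T(\mathbf s;\mathbf Y,\mathbf D)$ be nondecreasing in each $s_i\in\{-1,1\}$, and let $\boldsymbol\xi$ be a vector of independent fair signs. Then
\[
\mathsf p=\pr\{T(\boldsymbol\xi)\geq T(\mathbf S)\mid\mathbf Y,\mathbf D,\mathbf S\}
\]
satisfies $\pr(\mathsf p\leq\alpha\mid\cF,\cZ)\leq\alpha$ for every $\alpha$. This remains true for dependent sets, provided \eqref{eq:model} holds in each set conditionally on the assignments in the others.

There is also a single $\mathbf u^*\in\{0,1\}^{\sum n_i}$, determined by the ranks and $\Gamma$, under which the signs of the nontrivial pairs are independent and fair given $\mathbf D$. Hence $\mathsf p$ is exactly the worst-case conditional $p$-value for every such $T$ that ignores trivial pairs.
\end{theorem}

The fold changes with $\Gamma$, so $\mathsf p$ need not be monotone in $\Gamma$. One may report as the sensitivity value the infimum of the values of $\Gamma$ that are not rejected.

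\subsection{Folding and the best valid test}

Fix an alternative. Given $\mathbf Y_i$, the variable $U_i$ has density $g_i(u)=n_i\,p_{i,j_i(u)}$. For $0<t<t^*$ put
\[
A_i(t)=\sqrt{g_i(1-t)},\qquad B_i(t)=\sqrt{\Gamma g_i(\Gamma t)}.
\]
Then $(S_i,D_i)$ has conditional density $A_i(t)^2$ at $(+1,t)$ and $B_i(t)^2$ at $(-1,t)$. Define the \emph{folded information}
\begin{equation}\label{eq:H}
H_i=\frac12\,E\int_0^{t^*}\{A_i(t)-B_i(t)\}_+^2\,dt\in[0,1/2],\qquad H=\sum_{i=1}^IH_i .
\end{equation}
Let $\lambda_i=(A_i-B_i)_+/(A_i+B_i)$, evaluated at $D_i$. The statistic
\begin{equation}\label{eq:T}
T(\mathbf s)=\prod_{i=1}^I(1+\lambda_is_i)
\end{equation}
is equivalent to a weighted sign statistic with weights $\{\log(A_i/B_i)\}_+$ when these are finite. The single number $H$ governs both the power of this test and the power of every competitor.

\begin{theorem}\label{thm:main}
Fix $\Gamma\geq1$, any set sizes, and $\alpha,\beta>0$ with $\alpha+\beta<1$.
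\begin{itemize}
\item[(i)] The level-$\alpha$ test of Theorem~\ref{thm:exact} based on \eqref{eq:T} has power at least $1-e^{-H}/\alpha$.
\item[(ii)] Suppose the alternative is monotone. If any valid level-$\alpha$ test has power at least $1-\beta$, then
\[
\prod_{i=1}^I(1-2H_i)\leq\left\{\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}\right\}^2,
\]
and in particular $2H\geq(1-\alpha-\beta)^2$.
\end{itemize}
\end{theorem}

The test in (ii) may be randomized, may be tailored to the alternative, and need not use a sum statistic. For identically distributed sets, let $I^*$ be the smallest number of sets at which some valid level-$\alpha$ test has power $1-\beta$. The theorem gives
\begin{equation}\label{eq:Istar}
\frac{(1-\alpha-\beta)^2}{2H_1}\leq I^*\leq\left\lceil\frac{\log\{1/(\alpha\beta)\}}{H_1}\right\rceil,
\end{equation}
and the folded test achieves the upper bound. When $H_1$ is small, the first inequality in (ii) shows that the folded test needs at most about $7.2$ times the optimal sample size at $\alpha=\beta=0.05$. This factor tends to $4$ as $\alpha=\beta\to0$. These constants do not depend on $\Gamma$, the number of controls or the alternative.

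Part (ii) rests on the following lemma. Read in reverse, it says that whatever separates a monotone alternative from the sensitivity model, at least half of it survives the fold.

\begin{lemma}\label{lem:clip}
Let $p_1\leq\dots\leq p_n$ be probabilities summing to one, and define $g$, $A$ and $B$ from them as above. There are $r_1,\dots,r_n\in[0,1]$, depending measurably on $\mathbf p$, with $r_j\leq\Gamma r_k$ for all $j,k$ and
\[
\sum_{j=1}^n(\sqrt{p_j}-\sqrt{r_j})^2\leq\int_0^{t^*}\{A(t)-B(t)\}_+^2\,dt .
\]
\end{lemma}

Unknown set effects cause no further loss.

\begin{corollary}\label{cor:add}
In model \eqref{eq:add}, let $f$ be any log-concave density, and compute $H_i$ and $\lambda_i$ from the aligned responses $Y_{ij}-\bar Y_i$. Then Theorem~\ref{thm:main}(i) holds for every $(b_1,\dots,b_I)$. The conclusion of Theorem~\ref{thm:main}(ii) holds for every valid test whose power is at least $1-\beta$ for all $(b_1,\dots,b_I)$.
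\end{corollary}

\begin{remark}
The slope $\Gamma$ in \eqref{eq:fold} matters. Pairing the $k$th largest response with the $k$th smallest can retain only a fraction $2/(1+\Gamma)$ of $H_i$. Using only the largest and smallest responses can retain only a fraction $2/n_i$. Appendix~\ref{app:ex} gives the example, and shows that the constant in Lemma~\ref{lem:clip} cannot be improved.
\end{remark}

\begin{remark}\label{rem:score}
Units may be ranked by any score computed from the responses in their set, and the proofs do not change. Ranking by $p_{ij}$ makes every alternative monotone. Thus \eqref{eq:Istar} also describes non-monotone and multivariate problems.
\end{remark}

\begin{remark}
The auxiliary randomization can be removed. Let $e_i$ be the average of $1+\lambda_iS_i$ over $V_i$, and reject when $\prod_ie_i\geq1/\alpha$. This test is valid by Markov's inequality. By Jensen's inequality, the power bound in Theorem~\ref{thm:main}(i) still holds. Like a tilted statistic, $e_i-1$ has worst-case null expectation zero.
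\end{remark}

\section{The number of controls}\label{sec:controls}

\subsection{A closed form for the optimal sample size}

Consider the two-distribution model with laws $P$ and $Q$, any likelihood ratio $h=dP/dQ$, and $J$ controls. Rank the units by $h(Y_{ij})$, and write $H^{(J)}$ for the folded information in one set. Define
\[
G_+(s)=Q\{\sqrt h>s\},\qquad G_-(s)=\Gamma^{-1}Q\{\sqrt{\Gamma h}<s\},
\]
and
\begin{equation}\label{eq:Lambda}
\Lambda_J=\iint_{0<s<s'}\min\{J\,G_+(s')G_-(s),\;G_+(s'),\;G_-(s)\}\,ds\,ds' .
\end{equation}

\begin{theorem}\label{thm:closed}
For all $P\ll Q$, $J\geq1$ and $\Gamma\geq1$, we have $\Lambda_J/3\leq H^{(J)}\leq\Lambda_J$ and $H^{(J)}\leq JH^{(1)}$. Consequently,
\[
\frac{(1-\alpha-\beta)^2}{2\Lambda_J}\leq I^*\leq\left\lceil\frac{3\log\{1/(\alpha\beta)\}}{\Lambda_J}\right\rceil .
\]
\end{theorem}

The three terms in \eqref{eq:Lambda} have a simple reading. Evidence against bias $\Gamma$ requires a high response and a low response in the same set, with likelihood ratios that differ by more than a factor $\Gamma$. While such coincidences are rare, their frequency is proportional to $J$. Once they are common, the evidence is limited by the supply of high responses or of low ones, and further controls add little.

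\subsection{Illustration: Gaussian errors}

In a randomized experiment, $J$ controls have efficiency $2J/(J+1)$ relative to one \citep{ury75}. This underlies the advice to stop at four or five. \citet{ros13} and \citet{fog25} found that controls also raise the design sensitivity of particular statistics. The next result describes their value for the best test.

\begin{corollary}\label{cor:gauss}
In model \eqref{eq:add}, let the errors be standard normal and let $0<\tau\leq1$. Put $z=\log(\Gamma)/\tau$ and
\[
\Xi_J=\tau^2\min\left\{J\,\Gamma^{-1/2}e^{-z^2/4},\;e^{-z^2/8}\right\}.
\]
There are universal constants $c,C>0$ such that
\[
c(1+z)^{-4}\,\Xi_J\leq H^{(J)}\leq C(1+z)^{-3}\,\Xi_J .
\]
For fixed $\tau$ and $J$, $H^{(J)}/H^{(1)}\to J$ as $\Gamma\to\infty$.
\end{corollary}

At $\Gamma=1$ the gain from controls is bounded, in agreement with the classical rule. For larger $\Gamma$, and up to a factor of order $1+z$, the optimal number of sets falls like $1/J$ until $J$ reaches $\Gamma^{1/2}e^{z^2/8}$. Now fix $\tau$, $\alpha$ and $\beta$, and let $I\to\infty$ with $J$ varying arbitrarily. By \eqref{eq:Istar}, the largest $\Gamma$ at which any valid test can have power $1-\beta$ satisfies
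\[
\log\Gamma=\{2+o(1)\}\,\tau\sqrt{\log\{I\min(I,J)\}} .
\]
To this order, multiplying the number of controls is as useful as multiplying the number of sets, as long as $J\leq I$. In contrast, for each $J$ the tilted and conventional differences in means have finite design sensitivities, beyond which their power tends to zero.

\section{Adaptive choice of weights}\label{sec:adapt}

The fold does not depend on the alternative, but the weights in \eqref{eq:T} do. To avoid specifying them, call a nonempty set of indices a \emph{window} if it has one of the forms
\[
\{i:Y_i^+-Y_i^-\geq r\},\qquad\{i:Y_i^+\geq y',\ Y_i^-\leq y\},\qquad\{i:D_i\leq t\}.
\]
There are at most $I^2+2I\leq3I^2$ windows. The \emph{folded scan} uses
\[
T(\mathbf s)=\max_{W}\;|W|^{-1/2}\sum_{i\in W}s_i ,
\]
with the maximum over all windows. Theorem~\ref{thm:exact} gives a $p$-value that is valid in finite samples and can be simulated with coin flips. Hoeffding's inequality gives the closed-form bound $\mathsf p\leq3I^2\exp\{-T(\mathbf S)_+^2/2\}$.

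\begin{theorem}\label{thm:scan}
There is a universal constant $C$ such that the folded scan has power at least $1-\beta$ at level $\alpha$ whenever
\[
H\geq C\log(2I\Gamma)\log\{2I/(\alpha\beta)\}
\]
and one of the following holds.
\begin{itemize}
\item[(a)] The two-distribution model holds with arbitrary $Q_i$ and $n_i$, and $h_i(y)\propto e^{\theta y}$ for a common $\theta>0$.
\item[(b)] The two-distribution model holds with arbitrary $n_i$ and a common pair $(P,Q)$ whose likelihood ratio is nondecreasing.
\item[(c)] All sets have size $n$. Given the ranks in a set, the unit of rank $k$ is treated with probability $\pi_k$, where $\pi_1\leq\dots\leq\pi_n$ are common to all sets. In this case $H$ is computed with the ranks as responses.
\end{itemize}
\end{theorem}

Compare Theorem~\ref{thm:main}(ii). In cases (a) and (b), the scan comes within two logarithmic factors of the best valid test that knows the alternative, and these factors do not involve the number of controls. Case (a) includes Gaussian, logistic and Poisson regression models with arbitrary set effects. Case (b) places no restriction on $Q$ or on the shape of the increasing function $h$. Case (c) includes model \eqref{eq:add} with any log-concave errors and arbitrary set effects. There the benchmark is the best valid test based on within-set ranks.

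\section{Discussion}

For testing the sharp null, multiple controls can be analyzed as exactly as pairs, at a bounded cost in sample size. The reduction also supplies a benchmark. Any proposed statistic or design can be compared with $1/H_1$, or with $1/\Lambda_J$, at the value of $\Gamma$ that matters for the study.

The guarantees are worst-case bounds on sample size. We have not compared the folded scan with the tilted and conventional analyses numerically, and those analyses may be more powerful in small studies at modest $\Gamma$. The logarithmic factors in Theorem~\ref{thm:scan} are probably not optimal. In model \eqref{eq:add} with non-Gaussian errors and unknown set effects, Corollary~\ref{cor:add} uses weights that depend on $f$ and $\tau$, while the scan is shown to compete only with rank tests. Whether one test can compete with all tests throughout that model remains open. We also do not address the question of \citet{fog25} on whether tilting improves on the conventional difference in means for all symmetric log-concave errors.

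\appendix
\section{Proofs and examples}

\subsection{Proof of Theorem \ref{thm:exact}}

Work conditionally on $\cF$ and $\cZ$. Given $U_\ell$ for all $\ell\neq i$, the variable $U_i$ has density $g(u)=n_i\varrho_{i,j_i(u)}$, where the conditional probabilities $\varrho_{ij}$ obey \eqref{eq:model}. Therefore
\begin{equation}\label{eq:coin}
\pr(S_i=1\mid D_i=t,\ U_\ell\text{ for }\ell\neq i)=\frac{g(1-t)}{g(1-t)+\Gamma g(\Gamma t)}\leq\frac12 .
\end{equation}
Since $U_\ell$ determines $(S_\ell,D_\ell)$, averaging gives $\pr(S_i=1\mid\mathbf D,S_1,\dots,S_{i-1})\leq1/2$. Given $\mathbf D$, we may thus generate the signs one at a time, jointly with independent fair signs $\xi_i$, so that $S_i\leq\xi_i$ for all $i$. Then $T(\mathbf S)\leq T(\boldsymbol\xi)$, which proves validity.

Set $u^*_{ij}=1$ if $j$ is the upper unit of a nontrivial pair at some depth, and $u^*_{ij}=0$ otherwise. No unit is both the upper unit of a nontrivial pair at depth $t$ and the lower unit of a nontrivial pair at depth $t'$. If one were, comparing the lower units of the two pairs would give $t<t'$, and comparing the upper units would give $t'<t$. Under $\mathbf u^*$, every nontrivial pair therefore has $g(1-t)=\Gamma g(\Gamma t)$, and \eqref{eq:coin} is an equality. \qed

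\subsection{Proof of Lemma \ref{lem:clip}}

Let $x(u)=\sqrt{g(u)}$, a nondecreasing function on $(0,1)$, and put
\[
N_+(s)=\Leb\{u:x(u)>s\},\qquad N_-(s)=\Gamma^{-1}\Leb\{u:\sqrt\Gamma\,x(u)<s\}.
\]
For $s<s'$, the sets defining $N_+(s')$ and $N_-(s)$ are disjoint. So $N_+(s')+\Gamma N_-(s)\leq1$, and the smaller of $N_+(s')$ and $N_-(s)$ is at most $t^*$. Apart from endpoints, $A(t)>s'$ means $t<N_+(s')$, and $B(t)<s$ means $t<N_-(s)$. Hence
\begin{equation}\label{eq:leb}
\Leb\{t\in(0,t^*):A(t)>s',\ B(t)<s\}=\min\{N_+(s'),N_-(s)\}.
\end{equation}
Because $(A-B)_+^2/2$ is the area of the triangle $\{(s,s'):B<s<s'<A\}$,
\begin{equation}\label{eq:layer}
\frac12\int_0^{t^*}(A-B)_+^2\,dt=\iint_{0<s<s'}\min\{N_+(s'),N_-(s)\}\,ds\,ds' .
\end{equation}

The function $N_+$ is nonincreasing and $N_-$ is nondecreasing. Let $c=\inf\{s>0:N_+(s)\leq N_-(s)\}$, so that $c\leq\max x$. If $c<s<s'$, the minimum in \eqref{eq:layer} is $N_+(s')$. If $s<s'<c$, it is $N_-(s)$. Keeping only these two regions shows that \eqref{eq:layer} is at least
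\[
\int_c^\infty(s'-c)N_+(s')\,ds'+\int_0^c(c-s)N_-(s)\,ds=\frac12\int_0^1\left\{(x-c)_+^2+(c/\sqrt\Gamma-x)_+^2\right\}du .
\]
Let $\sqrt{nr_j}$ be $\sqrt{np_j}$ clipped to the interval $[c/\sqrt\Gamma,c]$. Then $r_j\leq\Gamma r_k$ and $r_j\leq\max_kp_k\leq1$, and the last integral equals $\sum_j(\sqrt{p_j}-\sqrt{r_j})^2$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

(i) Since $T(\boldsymbol\xi)$ has conditional mean one, Markov's inequality gives $\mathsf p\leq1/T(\mathbf S)$. At a depth where $A_i>B_i$,
\[
\frac{A_i^2}{1+\lambda_i}+\frac{B_i^2}{1-\lambda_i}=\frac{(A_i+B_i)^2}2=A_i^2+B_i^2-\frac{(A_i-B_i)^2}2 ,
\]
where the second term on the left is omitted if $B_i=0$. At other depths $\lambda_i=0$. Integrating gives $E\{(1+\lambda_iS_i)^{-1}\}=1-H_i$. By independence,
\[
\pr(\mathsf p>\alpha)\leq\pr\{1/T(\mathbf S)>\alpha\}\leq\alpha^{-1}\prod_i(1-H_i)\leq e^{-H}/\alpha .
\]

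(ii) We may assume that every $H_i<1/2$, since otherwise both conclusions are immediate. Apply Lemma~\ref{lem:clip} to each set to obtain $r_{ij}(\mathbf Y_i)$. Put $m_i=E\sum_jr_{ij}$ and $a_i=E\sum_j\sqrt{p_{ij}r_{ij}}$. The lemma gives $1-2a_i+m_i\leq2H_i$. So $m_i>0$, and
\[
2H_i\geq1-2a_i+m_i\geq1-a_i^2/m_i .
\]

Let $M_i$ be the law of $\mathbf Y_i$ under the alternative. Define a second law for the responses and the treated unit by giving $(d\mathbf y,j)$ the mass $M_i(d\mathbf y)\,r_{ij}(\mathbf y)/m_i$. Its Hellinger affinity with the alternative is $a_i/\sqrt{m_i}\geq(1-2H_i)^{1/2}$. Under the product of these laws, the assignments given $\mathbf Y$ are independent and obey \eqref{eq:model}. The product law is thus a mixture of null distributions, and a valid test rejects under it with some probability $\alpha'\leq\alpha$.

Let $1-\beta'\geq1-\beta$ be the power of the test. Affinity is multiplicative over products, and by the Cauchy--Schwarz inequality it does not decrease when the data are replaced by the test's decision. Hence
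\[
\prod_i(1-2H_i)^{1/2}\leq\sqrt{\alpha'(1-\beta')}+\sqrt{\beta'(1-\alpha')}=\cos\left(\arcsin\sqrt{1-\beta'}-\arcsin\sqrt{\alpha'}\right).
\]
The right side can only increase when $(\alpha',\beta')$ is replaced by $(\alpha,\beta)$, which proves the first claim. Finally,
\[
2H\geq1-\prod_i(1-2H_i)\geq\left\{\sqrt{(1-\alpha)(1-\beta)}-\sqrt{\alpha\beta}\right\}^2\geq(1-\alpha-\beta)^2 .\qquad\qed
\]

\subsection{Proof of Corollary \ref{cor:add}}

The joint law of $\mathbf Z_i$ and the aligned responses does not involve $b_i$, which gives the first claim. Given aligned responses $\mathbf y$,
\[
p_{ij}\propto\int f(y_j-\tau-a)\prod_{\ell\neq j}f(y_\ell-a)\,da .
\]
If $y_j\geq y_k$, log-concavity gives $f(y_j-\tau-a)f(y_k-a)\geq f(y_j-a)f(y_k-\tau-a)$ for every $a$. Hence $p_{ij}\geq p_{ik}$.

For the second claim, draw the $b_i$ independently and uniformly from $[-L,L]$. The test still has power at least $1-\beta$. Now replace each set mean $\bar Y_i=b_i+\tau/n_i+\bar\epsilon_i$ by $b_i$, leaving the aligned responses unchanged. This alters the law of the data by at most $\sum_iE|\tau/n_i+\bar\epsilon_i|/(2L)$ in total variation. Under the new law the set means are independent of the assignments and the aligned responses. So the new law is a monotone alternative with the $p_{ij}$ displayed above and the same $H_i$. Apply Theorem~\ref{thm:main}(ii) and let $L\to\infty$. \qed

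\subsection{Proof of Theorem \ref{thm:closed}}

Let $n=J+1$. The responses have density $\bar h=n^{-1}\sum_jh(y_j)$ with respect to $Q^n$, and $g(u)=h(y_{j(u)})/\bar h$. The integral in \eqref{eq:H} is homogeneous of degree one in $g$. We may therefore compute $H^{(J)}$ by using $h(y_{j(u)})$ in place of $g(u)$ and taking the expectation under $Q^n$.

Fix $s<s'$. Let $L_+$ count the units with $\sqrt h>s'$, and let $L_-$ count those with $\sqrt{\Gamma h}<s$. By \eqref{eq:layer},
\[
H^{(J)}=\iint_{0<s<s'}\mu_J(s,s')\,ds\,ds',\qquad\mu_J(s,s')=n^{-1}E\min(L_+,L_-/\Gamma).
\]
Abbreviate $G_+=G_+(s')$ and $G_-=G_-(s)$. Under $Q^n$ the two counts are multinomial, with cell probabilities $G_+$ and $\Gamma G_-$. Put $W=L_+L_-/\Gamma$, so that $EW=nJG_+G_-$. The minimum is at most each of $L_+$, $L_-/\Gamma$ and $W$, and it equals $W$ when $J=1$. Thus
\begin{equation}\label{eq:up}
\mu_J\leq\min(JG_+G_-,G_+,G_-),\qquad\mu_1=G_+G_- .
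\end{equation}

For a lower bound put $X=L_++(L_--1)/\Gamma$. When $W>0$ we have $\max(L_+,L_-/\Gamma)\leq X$, and so $\min(L_+,L_-/\Gamma)\geq W/X$. The multinomial factorial moments give
\[
E(WX)=(EW)\{1+(J-1)(G_++G_-)\}.
\]
By the Cauchy--Schwarz inequality, $E(W/X;\,W>0)\geq(EW)^2/E(WX)$. Therefore
\begin{equation}\label{eq:low}
\mu_J\geq\frac{JG_+G_-}{1+(J-1)(G_++G_-)}\geq\frac13\min(JG_+G_-,G_+,G_-).
\end{equation}
The last step holds because the reciprocal of the middle expression is at most $1/(JG_+G_-)+1/G_-+1/G_+$. Integrate \eqref{eq:up} and \eqref{eq:low}, and then apply \eqref{eq:Istar} and Remark~\ref{rem:score}. \qed

\subsection{Proof of Corollary \ref{cor:gauss}}

Here $p_{ij}\propto e^{\tau Y_{ij}}$ whatever $b_i$ is, so take $Q=N(0,1)$, $P=N(\tau,1)$ and $h(y)=e^{\tau y-\tau^2/2}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $y_\pm=\tau\pm z/2$, so that
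\[
h(y_+)=\Gamma h(y_-),\qquad h(y_\pm)\phi(y_\pm)=\phi(z/2).
\]

\emph{Upper bounds.} For $v\geq0$, both $(e^{\tau v/2}-1)^2$ and $(1-e^{-\tau v/2})^2$ are at most $\tau^2v^2e^v$. Also $\int_0^\infty v^2e^{v-v^2/4-zv/2}\,dv\lesssim(1+z)^{-3}$. By \eqref{eq:up}, with $Y$ and $Y'$ independent draws from $Q$,
\[
H^{(1)}=\frac{1}{2\Gamma}E\left\{\sqrt{h(Y)}-\sqrt{\Gamma h(Y')}\right\}_+^2=\frac12E\left\{e^{\tau(X-z)/2}-1\right\}_+^2,\qquad X\sim N(-\tau,2).
\]
The density of $X$ at $z+v$ is at most $\Gamma^{-1/2}e^{-z^2/4-zv/2-v^2/4}$. Hence
\[
H^{(J)}\leq JH^{(1)}\lesssim J\tau^2\,\Gamma^{-1/2}e^{-z^2/4}(1+z)^{-3}.
\]
Next, $(A-B)_+^2/2\leq(A-k)_+^2+(k-B)_+^2$ for any $k$. Take $k^2=h(y_+)$ and use the representation under $Q^n$ from the previous proof. This gives
\begin{align*}
H^{(J)}&\leq E_Q(\sqrt h-k)_+^2+E_Q(k/\sqrt\Gamma-\sqrt h)_+^2\\
&=\int_0^\infty\left\{(1-e^{-\tau v/2})^2+(e^{\tau v/2}-1)^2\right\}\phi(z/2+v)\,dv\lesssim\tau^2e^{-z^2/8}(1+z)^{-3}.
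\end{align*}

\emph{Lower bound.} In \eqref{eq:Lambda} substitute $s'=\sqrt{h(y')}$ and $s=\sqrt{\Gamma h(y)}$. With $\eta=1/(1+z)$, keep only the square $y'\in[y_+,y_++\eta]$, $y\in[y_--\eta,y_-]$. There the Jacobian is of order $\tau^2h(y_+)$. Since $\eta|y_\pm|\leq1$,
\[
G_+=1-\Phi(y')\gtrsim\eta\,\phi(y_+),\qquad G_-=\Phi(y)/\Gamma\gtrsim\eta\,\phi(y_-)/\Gamma\asymp\eta\,\Gamma^{-1/2}e^{-z^2/8}.
\]
It follows that $h(y_+)G_+$ and $h(y_+)G_-$ are both $\gtrsim\eta e^{-z^2/8}$, and that $h(y_+)JG_+G_-\gtrsim\eta^2J\Gamma^{-1/2}e^{-z^2/4}$. The square has area $\eta^2$, so $\Lambda_J\gtrsim\eta^4\,\Xi_J$.

\emph{The limit.} Fix $a$ and let $\Gamma\to\infty$. The region $s'\leq\sqrt{h(a)}$ contributes at most $h(a)\Phi(a-z)=e^{-z^2/2+O(z)}$ to $H^{(1)}=\iint G_+G_-$. By the lower bound just proved, this is $o(H^{(1)})$. Outside that region, $G_++G_-\leq1-\Phi(a)+1/\Gamma$. So \eqref{eq:low} gives
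\[
\liminf\frac{H^{(J)}}{H^{(1)}}\geq\frac{J}{1+(J-1)\{1-\Phi(a)\}}.
\]
Let $a\to\infty$ and recall that $H^{(J)}\leq JH^{(1)}$. \qed

\subsection{Proof of Theorem \ref{thm:scan}}

Call a nonrandom region for $(Y_i^+,Y_i^-,D_i)$ \emph{admissible} if it has one of the three forms that define windows, with strict or weak inequalities. The indices that fall in an admissible region form a window, unless there are none. Let $v$ be their expected number, and let $m\leq v$ be the expected sum of their signs. Put $K=16\log\{3I^2/(\alpha\beta)\}$.

\emph{Step 1: one good region suffices.} Suppose that some admissible region has $m>0$ and $m^2/v\geq K$. By Bernstein's inequality, the sum of signs is below $m/2$ with probability at most
\[
\exp\left\{-\frac{m^2}{8(v+m/3)}\right\}\leq e^{-3K/32}.
\]
By Chernoff's bound, the number of indices exceeds $2v$ with probability at most $e^{-v/3}\leq e^{-K/3}$. These two probabilities sum to at most $\beta$. If neither event occurs, then $T(\mathbf S)>0$ and $T(\mathbf S)^2/2\geq K/16$, so $\mathsf p\leq\alpha$.

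It therefore suffices to assume that every admissible region with $m>0$ has $m^2/v<K$, and to deduce that $H$ is at most a universal multiple of $K\log(2I\Gamma)$.

\emph{Step 2: cases (a) and (c).} Let $\omega_i=(A_i^2-B_i^2)/(A_i^2+B_i^2)$, evaluated at $D_i$. This is the mean of $S_i$ given $D_i$ and the responses, which in case (c) are the ranks. Since $(A-B)_+^2\leq(A^2-B^2)_+^2/(A^2+B^2)$, we have $2H\leq\sum_iE(\omega_i)_+^2$.

In case (a), $A_i^2/B_i^2=e^{\theta(Y_i^+-Y_i^-)}/\Gamma$. In case (c), this ratio is a nonincreasing function of $D_i$ that is common to all sets. In both cases $\{\omega_i>w\}$ is an admissible region for each $w>0$, and it has $m\geq wv$. So $\sum_i\pr(\omega_i>w)\leq\min(I,K/w^2)$, and
\[
2H\leq\int_0^12w\min(I,K/w^2)\,dw\leq1+K\log I .
\]

\emph{Step 3: case (b), large values.} Let $\mu$ be the sum over $i$ of the measures $Q^{n_i}\times\Leb$ for $(\mathbf Y_i,D_i)$. Redefine $A=\sqrt{h(Y^+)}$ and $B=\sqrt{\Gamma h(Y^-)}$. As in the proof of Theorem~\ref{thm:closed}, the signs $+1$ and $-1$ have densities $A^2$ and $B^2$ with respect to $\mu$, and $H=\frac12\int(A-B)_+^2\,d\mu$. Put $R^2=8I\Gamma^2$. We split this integral into three parts.

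The region $\{A>R,\ B<R/2\}$ is admissible. If $m_+$ is the integral of $A^2$ over it, then $m\geq3m_+/4$ and $v\leq5m_+/4$. Hence $m_+\leq20K/9$, and the region contributes at most $2K$ to $H$.

The region $\{A>R,\ A>B\geq R/2\}$ contributes at most $\frac12\sum_i\pr(S_i=1,\ A>B\geq R/2)$. On the $i$th of these events the pair is nontrivial. The units ranked at or above the lower unit then number at least two, and more than $n_i/(1+\Gamma)$. All but one of them are controls, and all have $h\geq R^2/(4\Gamma)$. So at least $n_i/(4\Gamma)$ controls have $h\geq R^2/(4\Gamma)$. Because $E_Qh=1$, the expected number of such controls is at most $4\Gamma n_i/R^2$. The event therefore has probability at most $16\Gamma^2/R^2$, and the region contributes at most $1$.

\emph{Step 4: case (b), remaining values.} For $s<s'$, let $\mu(s,s')$ be the measure of the admissible region $\{A>s',\ B<s\}$. By \eqref{eq:leb}, $\mu(s,s')=\sum_i\mu_{n_i-1}(s,s')$. The part of $H$ with $A\leq R$ is at most $\iint_{0<s<s'<R}\mu(s,s')\,ds\,ds'$.

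Suppose $\mu(s,s')>0$, and let $a\geq s'$ and $b\leq s$ be the root mean squares of $A$ and $B$ over the region. Then
\begin{equation}\label{eq:rect}
K>\frac{m^2}{v}=\mu(s,s')\frac{(a^2-b^2)^2}{a^2+b^2}\geq\mu(s,s')(s'-s)^2 .
\end{equation}

Put $\varepsilon=1/(IR^2)$. By \eqref{eq:up}, the points with $G_+(s')\leq\varepsilon$ or $G_-(s)\leq\varepsilon$ contribute at most $I\varepsilon R^2/2=1/2$ to the double integral. The functions $G_\pm$ are monotone and take values in $[0,1]$. Apart from finitely many points, we can therefore split $(0,R)$ into $L\leq2\lceil\log_2(1/\varepsilon)\rceil+2$ consecutive open intervals with the following property. On each interval, each of $G_\pm$ is either at most $\varepsilon$ throughout or varies by a factor of at most two. Let $w_1,\dots,w_L$ be their lengths, and put $W_{k\ell}=w_k+\dots+w_\ell$.

Take $s<s'$ in intervals $k\leq\ell$, with $G_-(s)$ and $G_+(s')$ above $\varepsilon$. Move $s$ toward the left end of its interval and $s'$ toward the right end of its interval. By \eqref{eq:up} and \eqref{eq:low}, this reduces $\mu(s,s')$ by a factor of at most $3\times4=12$. So \eqref{eq:rect} gives $\mu(s,s')\leq12K/W_{k\ell}^2$. For each $k$,
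\[
\sum_{\ell\geq k}\frac{w_kw_\ell}{W_{k\ell}^2}\leq1+w_k\sum_{\ell>k}\left(\frac1{W_{k,\ell-1}}-\frac1{W_{k\ell}}\right)\leq2 .
\]
These points therefore contribute at most $24KL$. Altogether $H\leq(24L+2)K+3/2$. Since $1/\varepsilon=8I^2\Gamma^2$, the number $L$ is at most a universal multiple of $\log(2I\Gamma)$. \qed

\subsection{Other pairings, and sharpness of Lemma \ref{lem:clip}}\label{app:ex}

Consider a comparison in which the upper and lower units carry masses $a^2$ and $b^2$. The squared Euclidean distance from $(a,b)$ to the cone $\{a\leq\sqrt\Gamma\,b\}$ is $(a-\sqrt\Gamma\,b)_+^2/(1+\Gamma)$. This is the squared Hellinger distance that the comparison contributes when its odds are bounded by $\Gamma$.

Let $\Gamma$ be an integer and let $n$ be a multiple of $1+\Gamma$. Suppose $g=2\Gamma\kappa$ on the top fraction $t^*$ of the ranks and $g=\kappa$ elsewhere, where $\kappa$ is a normalizing constant. Then $H_i=t^*\Gamma\kappa(\sqrt2-1)^2/2$. Pairing rank $k$ with rank $n+1-k$ gives a total squared distance of
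\[
\frac{t^*\Gamma\kappa(\sqrt2-1)^2}{1+\Gamma}=\frac{2H_i}{1+\Gamma}.
\]
The pair of extreme ranks alone gives $2H_i/n$.

Finally, take $n=2$ and $p_2>\Gamma p_1$. The smallest possible left side in Lemma~\ref{lem:clip} is $(\sqrt{p_2}-\sqrt{\Gamma p_1})^2/(1+\Gamma)$, and the right side is $(\sqrt{p_2}-\sqrt{\Gamma p_1})^2/\Gamma$. Their ratio tends to one as $\Gamma\to\infty$.

\end{document}
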